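\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\title[Weak error and negative eddy viscosity]{Sharp weak error estimates and negative eddy viscosity for Galerkin approximations of the two-dimensional stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the leading term of the weak error of spectral Galerkin approximations for the two-dimensional Navier--Stokes equations driven by additive noise with a power-law spectrum. On observables of finitely many modes, the discarded modes act as the negative eddy viscosity predicted by Kraichnan. For noise amplitudes of order $|k|^{-s}$ with $s>2$, the optimal weak rate is $2s+2$, and adding this viscosity to the scheme gives essential rate $2s+3$. The estimates hold for every viscosity, uniformly in time, and for the invariant measures. They rest on high-frequency asymptotics for the solution of the Kolmogorov equation.
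\end{abstract}

\maketitle

\section{Introduction}

Simulations of randomly stirred fluids are mostly used to compute statistics of the large scales, such as the mean energy of a given Fourier mode. Every simulation discards the scales beyond some cutoff. Two questions follow: how large is the resulting bias, and can it be reduced by a simple change of the resolved equations? The classical proposal is to add an \emph{eddy viscosity}. We answer both questions for the spectral Galerkin approximation of the two-dimensional Navier--Stokes equations with power-law forcing, as the cutoff tends to infinity.

On the torus $(\R/2\pi\Z)^2$, the velocity solves the stochastic evolution equation
\begin{equation}\label{eq:NS}
du=\bigl(\nu\Delta u+B(u,u)+f\bigr)\,dt+dW,\qquad W=\sum_{k\ne0}\sigma_k\beta_ke_k .
\end{equation}
Here $\nu>0$, $B(u,u)$ is the Leray projection of $-u\cdot\nabla u$, $f$ is a trigonometric polynomial, the $e_k$ are the divergence-free Fourier modes, and the $\beta_k$ are complex Brownian motions. The amplitudes are positive, and $\sigma_k=\sigma|k|^{-s}$ for large $|k|$. We assume $s>2$, which means that the noise injects enstrophy at a finite rate. No smallness condition is imposed. Let $P_N$ be the projection onto the modes $|k|\le N$. The Galerkin approximation with added viscosity $\kappa$ is
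\begin{equation}\label{eq:Gal}
du^{N,\kappa}=\bigl((\nu+\kappa)\Delta u^{N,\kappa}+P_NB(u^{N,\kappa},u^{N,\kappa})+P_Nf\bigr)\,dt+P_N\,dW .
\end{equation}
The standard scheme corresponds to $\kappa=0$.

In 1976, Kraichnan~\cite{K} used a statistical closure approximation to predict that, in two dimensions, the modes beyond $N$ act on much larger scales as the viscosity
\[
\frac{\pi}{4}\int_N^\infty\theta(r)\,\frac{d}{dr}\bigl(r^2\cE(r)\bigr)\,dr .
\]
In this formula $\cE(r)$ is the variance of a mode of wave number $r$, and $\theta(r)$ is a relaxation time. For the high modes of~\eqref{eq:NS} the natural values are $\cE(r)=\sigma^2r^{-2s-2}/(2\nu)$ and $\theta(r)=1/(2\nu r^2)$. They give the negative number
\begin{equation}\label{eq:nuN}
\nu_N=-\frac{s}{s+1}\,\bar\nu_N,\qquad\text{where}\quad\bar\nu_N=\frac{\pi\sigma^2}{16\nu^2}\,N^{-2s-2}.
\end{equation}

We prove that this prediction is asymptotically exact, including its constant. Let $\mu^\nu$ and $\mu_{N,\kappa}$ be the invariant measures of~\eqref{eq:NS} and~\eqref{eq:Gal}. Let $\varphi$ be a $C^2$ function of finitely many modes with polynomially bounded derivatives. Then
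\[
\mu_{N,0}(\varphi)-\mu^\nu(\varphi)=|\nu_N|\,\frac{d}{d\nu}\mu^\nu(\varphi)+o(N^{-2s-2}),
\]
and the derivative is nonzero for some $\varphi$. Thus the standard scheme has the statistics of a slightly too viscous fluid. The choice $\kappa=\nu_N$ removes this bias: for smooth initial values and all $\epsilon>0$,
\[
\sup_{T\ge0}\bigl|\E[\varphi(u^{N,\nu_N}(T))]-\E[\varphi(u(T))]\bigr|\le C_\epsilon N^{-2s-3+\epsilon}.
\]
The full statement is Theorem~\ref{theo:main}.

Rates of convergence in probability and in mean square for discretizations of the stochastic Navier--Stokes equations are proved in~\cite{CP,BM}. D\"orsek~\cite{Do} studies weak approximation on bounded time intervals. The closest result for long times is due to Glatt-Holtz and Mondaini~\cite{GM}. For a fully discrete scheme with noise of finite rank, they bound the weak error uniformly in time, with a positive exponent that depends on the viscosity and the noise. To our knowledge, neither the exact spatial weak rate nor the leading error term was known for~\eqref{eq:NS}, even at a fixed time.

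Eddy viscosities for power-law forcing are computed formally by Yakhot and Orszag~\cite{YO}. Negative ones are found by multiscale expansions around prescribed periodic flows in~\cite{GVF}, and are used in simulations in~\cite{SC}. Debussche and Pappalettera~\cite{DP} rigorously derive a dissipative eddy viscosity from a two-scale model with accelerated small scales. In our problem the modes come from a single equation, and there is no gap between the resolved and the discarded wave numbers. This affects the answer. The discarded noise alone contributes the positive viscosity $\bar\nu_N/(s+1)$. The interactions across the circle $|k|=N$ contribute $-\bar\nu_N$, and they determine the sign.

The proof requires precise information on $U(t,x)=\E[\varphi(u^x(t))]$, where $u^x$ solves~\eqref{eq:NS} from $x$. Theorem~\ref{theo:Kol} gives the decay of its derivatives in time and in frequency. Proposition~\ref{prop:D2} gives the leading term of $D^2U(t,x).(e_k,e_{-k})$. Parabolic smoothing bounds this quantity by $|k|^{-2}$. We gain two more powers because the large scales sweep the modes $k$ and $-k$ with opposite phases.

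Several techniques come from earlier work. As Br\'ehier, Cox and Millet~\cite{BCM} do for the Burgers equation, we prove pathwise smoothing bounds for the linearized flow with an arbitrarily small exponential weight. We also subtract the heat flow from the linearized flow, as in~\cite{BD,BCM}. The underlying energy estimate is of the type used in~\cite{HM}, and weighted suprema of Fourier coefficients appear in~\cite{MS,BKL}. The decay in time combines mixing with the formulas of Elworthy and Li~\cite{EL}, as in~\cite{Br}. The sweeping cancellation is exhibited by a quadratic normal form, in the sense of~\cite{Sh}. The formula for $\frac{d}{d\nu}\mu^\nu$ is a linear response formula, see~\cite{HMa}.

Our constants depend on $\nu$, so the results concern a cutoff in the dissipation range. They do not address Kraichnan's prediction for a cutoff in an inertial range. We also leave open the case $s\le2$ and the optimality of the rate $2s+3$.

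Section~\ref{sec:prel} contains the setting and the properties of the nonlinearity, and Section~\ref{sec:mom} states the moment bounds. The Kolmogorov equation is studied in Section~\ref{sec:Kol} and the weak error in Section~\ref{sec:weak}. The appendices prove the moment bounds and evaluate two lattice sums.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Wave vectors $j,k,l,m,p$ range over $\Z^2\setminus\{0\}$. We write $k^\perp=(-k_2,k_1)$ and $k\times l=k^\perp\cdot l$. The torus carries the normalized Lebesgue measure, and $e_k(z)=-\mathrm{i}|k|^{-1}k^\perp e^{\mathrm{i}k\cdot z}$. For $x=\sum_kx_ke_k$ and $\alpha\in\R$, set
\[
\|x\|_\alpha^2=\sum_k|k|^{2\alpha}|x_k|^2,\qquad [x]_\alpha=\sup_k|k|^\alpha|x_k|.
\]
The space $H^\alpha$ consists of the real fields ($x_{-k}=\overline{x_k}$) with $\|x\|_\alpha<\infty$. We put $H=H^0$ and $H_N=P_NH$.

Linear and multilinear maps are extended complex linearly. A linear form $\ell$ is identified with the sequence $\ell_k=\ell.e_k$ and is measured in the same norms. Transposes are denoted by a star, and $\partial_p\psi=D\psi.e_p$. Positive constants $C,c$ may depend on the data and on auxiliary exponents. They never depend on $N$, $\kappa$, the final time $T$, or wave vectors.

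\subsection{Convolution inequalities}

By distinguishing which of $|k|,|l|$ is at least $|p|/2$, one gets
\begin{equation}\label{eq:conv1}
\sum_{k+l=p}|k|^{-\alpha}|l|^{-\beta}\le C|p|^{-\min(\alpha,\beta)},\qquad \alpha,\beta>2.
\end{equation}
For $\alpha=\beta=2$ the sum is at most $C|p|^{-3/2}$. Next, if $a>3$ and $|\alpha|<a-1$, then
\begin{equation}\label{eq:conv2}
\sum_p|p|^{2\alpha}\Bigl(\sum_{k+l=p}|k|^{-a}|h_l|\Bigr)^2\le C\|h\|_\alpha^2 .
\end{equation}
This follows from Young's inequality. For $0\le\alpha\le1$ use $|p|^\alpha\le2|k||l|^\alpha$. For $\alpha>1$ use $|p|^\alpha\le C(|k|^\alpha+|l|^\alpha)$ and $\sum_l|h_l|\le C\|h\|_\alpha$. Negative $\alpha$ follow by duality.

\subsection{Setting}

Fix $\nu,\sigma>0$, $s>2$, $k_0\ge1$ and $f\in H_{k_0}$. Assume that $\sigma_k=\sigma_{-k}>0$ for all $k$, and that $\sigma_k=\sigma|k|^{-s}$ for $|k|\ge k_0$. The $\beta_k$ are complex Brownian motions for a filtration $(\cF_t)$, with $\beta_{-k}=\overline{\beta_k}$ and $\E[\beta_k(t)\beta_l(t)]=t\,\mathbf 1_{k+l=0}$. We always take $|\kappa|\le\nu/2$ and $N\ge N_0$. Here $N_0\ge8k_0$ is large enough that $|\nu_N|\le\nu/2$.

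For $x\in H$, equation~\eqref{eq:NS} has a unique solution $u^x$. It is the limit of the Galerkin approximations and depends smoothly on $x$ and on the noise path. If $x\in H^1$, it is continuous in $H^1$ and locally square integrable in $H^2$. We refer to~\cite{KS} for this theory. We use the following mixing theorem~\cite[Section~3.5]{KS}. Since all $\sigma_k$ are nonzero, \eqref{eq:NS} has a unique invariant probability measure $\mu=\mu^\nu$, and
\begin{equation}\label{eq:mix}
\bigl|\E[\psi(u^x(t))]-\mu(\psi)\bigr|\le Ce^{-ct}(1+\|x\|_0^2)\bigl(\sup|\psi|+\operatorname{Lip}\psi\bigr)
\end{equation}
for all bounded Lipschitz functions $\psi$ on $H$. Equation~\eqref{eq:Gal} is an elliptic equation on $H_N$ with Lyapunov function $\|x\|_0^2$, so it has a unique invariant probability measure $\mu_{N,\kappa}$.

An \emph{observable} is a function $\varphi\in C^2(H,\R)$ such that $\varphi=\varphi\circ P_n$ for some $n$, and whose derivatives of order at most two grow at most polynomially. An example is $\varphi(x)=|x_k|^2$.

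\subsection{Properties of the interaction coefficients}

Extend $B$ to a symmetric bilinear map. The vorticity equation gives
\[
B_p(x,y)=\frac12\sum_{k+l=p}b(k,l)x_ky_l,\qquad b(k,l)=b(l,k)=\frac{(k\times l)(|k|^2-|l|^2)}{|k|\,|l|\,|k+l|}.
\]
We set $b(k,l)=0$ if $k$, $l$ or $k+l$ vanishes. Since $|k\times l|\le|k+l|\min(|k|,|l|)$, we have
\begin{equation}\label{eq:b}
|b(k,l)|\le2|k+l|.
\end{equation}
Define
\[
w(l,j)=\frac{b(l,j)}{\nu(|l|^2+|j|^2)},\qquad \Gamma(m,l,j)=w(l+m,j)\,b(m,l)+w(l,j+m)\,b(m,j).
\]
The two terms of $\Gamma$ nearly cancel when $l$ and $j$ are large and almost opposite.

\begin{lemma}\label{lem:Gamma}
If $m+l+j=p$, then $|\Gamma(m,l,j)|\le C\dfrac{|p|(|m|+|p|)}{|l|\,|j|}$.
\end{lemma}

\begin{proof}
Let $L=\max(|l|,|j|)$. By~\eqref{eq:b}, the two terms of $\Gamma$ are bounded by $C|p|/|j|$ and $C|p|/|l|$. This suffices if $|m|+|p|\ge L/10$. Otherwise $|l|$ and $|j|$ are comparable to $L$, and we write
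\[
\Gamma=\bigl(w(l+m,j)-w(l,j+m)\bigr)b(m,l)+w(l,j+m)\bigl(b(m,l)+b(m,j)\bigr).
\]
For real vectors $y$ we have
\[
b(y,p-y)=\frac{(y\times p)(2y\cdot p-|p|^2)}{|y|\,|p-y|\,|p|}.
\]
Hence the gradient of $y\mapsto w(y,p-y)$ is $O(|p|L^{-3})$ on the segment from $l$ to $l+m$, and the first product is $O(|p||m|L^{-2})$. Moreover, $b(m,y)=-(m\times y)/|m|+O(|m|)$ for $y\in\{l,j\}$. As $l+j=p-m$, it follows that $b(m,l)+b(m,j)=O(|m|+|p|)$. Finally, $|w(l,j+m)|\le C|p|L^{-2}$.
\end{proof}

The eddy viscosity will come from two sums involving
\[
g(k,p)=w(k+p,-k)\,b(p,k),\qquad \cE_k=\frac{\sigma_k^2}{2\nu|k|^2},\qquad \Sigma_p=\{k:|k|\le N<|k+p|\}.
\]
Note that $\Gamma(p,k,-k)=g(k,p)+g(-k,p)$, and that $\Sigma_p$ has at most $CN|p|$ elements. The next lemma is proved in Appendix~\ref{app:sums}.

\begin{lemma}\label{lem:sums}
With $\bar\nu_N$ as in~\eqref{eq:nuN}, we have
\begin{align}
\sum_{|k|>N}\cE_k\,g(k,p)&=-\frac{\bar\nu_N}{s+1}|p|^2+O\bigl(|p|^3N^{-2s-3}\bigr)&&\text{for all }p,\label{eq:bulk}\\
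\sum_{k\in\Sigma_p}\cE_k\,g(k,p)&=\bar\nu_N|p|^2+O\bigl(|p|^3N^{-2s-3}\log N\bigr)&&\text{for }|p|\le N/8.\label{eq:shell}
\end{align}
\end{lemma}

\section{Moment bounds and decay of the Fourier coefficients}\label{sec:mom}

From now on, fix an auxiliary exponent $a$ with
\[
\max(3,s)<a<s+1.
\]
Let $\cX=\{x\in H:[x]_a<\infty\}$, which is contained in $H^1$. The following bounds rely on standard arguments, which are given in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
Let $v$ solve~\eqref{eq:NS} from $x\in\cX$, or~\eqref{eq:Gal} from $x\in H_N$. There is $\delta_0>0$ such that for all $\delta\in(0,\delta_0]$ and $q,T_0\in[1,\infty)$, the following holds with constants $C,n$ independent of $x,N,\kappa$.
\begin{enumerate}[(i)]
\item We have
\[
\sup_{t\ge0}\E\bigl[e^{\delta\|v(t)\|_1^2}\bigr]+\E\Bigl[\sup_{t\le T_0}\exp\Bigl(\delta\|v(t)\|_1^2+\frac{\delta\nu}{2}\int_0^t\|v(r)\|_2^2\,dr\Bigr)\Bigr]\le Ce^{\delta\|x\|_1^2}.
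\]
\item $\E\bigl[\sup_{t\le T_0}[v(t)]_a^q\bigr]\le C(1+[x]_a)^n$ and $\E\bigl[[v(1)]_a^q\bigr]\le C(1+\|x\|_1)^n$.
\item $\|v_p(t)-v_p(r)\|_{L^q(\Omega)}\le C(1+[x]_a)^n|p|^{1-a}|t-r|^{1/2}$ for all $p$ and all $r,t\le T_0$.
\end{enumerate}
\end{lemma}

We call $V\colon\cX\to[0,\infty)$ a \emph{weight} if for every $\delta>0$ there are $C,n$ such that
\[
V(x)\le C(1+[x]_a)^ne^{\delta\|x\|_1^2}.
\]
The letter $\Lambda$ denotes a nonnegative random variable, depending on the initial value $x$, each of whose moments is bounded by a weight. Both $V$ and $\Lambda$ may change from line to line. Their bounds are uniform in the same parameters as the constants $C$.

By Lemma~\ref{lem:mom} and H\"older's inequality, $\sup_{t\le T_0}V(v(t))\le\Lambda$. The Markov property at time $t-1$ shows that $\sup_{t\ge0}\E[V(v(t))]$ is bounded by a weight. The invariant measures are the weak limits of the time averages of the laws started from $0$. Fatou's lemma therefore gives, for every weight,
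\begin{equation}\label{eq:muV}
\mu(V)+\sup_{N,\kappa}\mu_{N,\kappa}(V)<\infty .
\end{equation}

\section{Regularity and asymptotics for the solution of the Kolmogorov equation}\label{sec:Kol}

Let $\varphi$ be an observable, and set $U(t,x)=\E[\varphi(u^x(t))]$. This section proves the following two results.

\begin{theo}\label{theo:Kol}
There are $c>0$ and a weight $V$ such that, for all $t\ge0$, $x\in\cX$ and $h,h'\in H$,
\[
[DU(t,x)]_{a+2}\le e^{-ct}V(x),\qquad |D^2U(t,x).(h,h')|\le e^{-ct}V(x)\|h\|_0\|h'\|_0 .
\]
\end{theo}

\begin{propo}\label{prop:D2}
Let $\varrho_k(r)=|k|^{-3}e^{-\nu|k|^2r}+|k|^{-4}(1+|k|^2r)^{-1}$. There are $c>0$ and a weight $V$ such that, for all $k$, $t\ge0$ and $x\in\cX$,
\[
\Bigl|D^2U(t,x).(e_k,e_{-k})-\sum_p\frac{g(k,p)+g(-k,p)}{2\nu|k|^2}\,x_p\,\partial_pU(t,x)\Bigr|\le e^{-ct}V(x)\bigl(|k|^{-5}+\varrho_k(\min(t,1))\bigr).
\]
\end{propo}

Both are deduced from bounds on the linearized flow. Write $u=u^x$ and $L_rh=2B(u(r),h)$. Let $J_{r,t}$ be the solution operator from time $r$ to time $t$ of $\dot\eta=\nu\Delta\eta+L\eta$, and set $\eta^h(t)=J_{0,t}h$. The function $\phi(r)=J_{r,t}^*\ell$ solves
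\begin{equation}\label{eq:adj}
-\dot\phi_l=-\nu|l|^2\phi_l+\sum_pb(p-l,l)\,u_{p-l}\,\phi_p,\qquad\phi(t)=\ell .
\end{equation}

\begin{lemma}\label{lem:J}
Fix $T_0\ge1$, and let $0\le r<t\le T_0$.
\begin{enumerate}[(i)]
\item If $0\le\alpha\le\beta<a+1$, then $\|J_{r,t}^*\ell\|_\beta\le\Lambda(t-r)^{-(\beta-\alpha)/2}\|\ell\|_\alpha$. The same bound holds for $J_{r,t}$ if $\beta<a$.
\item $[J_{r,t}^*\ell]_{a+2}+[\partial_rJ_{r,t}^*\ell]_a\le\Lambda[\ell]_{a+2}$.
\item $[J_{0,1}^*\ell]_{a+2}\le\Lambda\|\ell\|_0$.
\end{enumerate}
Here $\Lambda$ does not depend on $r,t,\ell$. The same bounds hold for the linearization of~\eqref{eq:Gal}.
\end{lemma}

\begin{proof}
The Sobolev, Gagliardo--Nirenberg and Young inequalities give
\[
|\langle L\eta,\eta\rangle|\le\|\nabla u\|_{L^4}\|\eta\|_{L^{8/3}}^2\le C\|u\|_2\|\eta\|_0^{3/2}\|\eta\|_1^{1/2}\le\nu\|\eta\|_1^2+C\|u\|_2^{4/3}\|\eta\|_0^2 .
\]
Hence, for every $\delta>0$, the norm of $J_{r,t}$ on $H$ is at most $C_\delta\exp(\delta\int_0^{T_0}\|u\|_2^2)$. By Lemma~\ref{lem:mom}(i), this proves (i) for $\alpha=\beta=0$.

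Let $K=\sup_{r\le T_0}[u(r)]_a$. From~\eqref{eq:b} and~\eqref{eq:conv2} we obtain
\begin{equation}\label{eq:L}
\|L_rh\|_{\gamma-1}\le CK\|h\|_\gamma,\qquad\|L_r^*\ell\|_\gamma\le CK\|\ell\|_{\gamma+1},\qquad|\gamma|<a-1 .
\end{equation}
Let $\phi(r)=J_{r,t}^*\ell$. Suppose that $\|\phi(r)\|_\gamma\le\Lambda(t-r)^{-(\gamma-\alpha)_+/2}\|\ell\|_\alpha$ for some $0\le\gamma<\min(a,\alpha+2)$, as is the case for $\gamma=0$. For $\gamma\le\gamma'<\gamma+1$, Duhamel's formula yields
\[
\|\phi(r)\|_{\gamma'}\le C(t-r)^{-(\gamma'-\alpha)_+/2}\|\ell\|_\alpha+CK\int_r^t(r'-r)^{-(\gamma'-\gamma+1)/2}\|\phi(r')\|_\gamma\,dr'.
\]
Both singularities are integrable, so the supposed bound holds for $\gamma'$. Finitely many such steps prove (i) for $\beta\le\alpha+2$. Splitting $[r,t]$ into equal parts gives the general case. The proof for $J_{r,t}$ is the same, with the restriction $\gamma<a-1$.

By~\eqref{eq:conv1} and~\eqref{eq:b}, $[L_r^*\ell]_{\gamma-1}\le CK[\ell]_\gamma$ for $\gamma\in\{a,a+1\}$. Duhamel's formula for each coefficient gives, for $r\le r'\le t$,
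\begin{equation}\label{eq:boot}
[\phi(r)]_{\gamma+1}\le[e^{\nu(r'-r)\Delta}\phi(r')]_{\gamma+1}+CK\sup_{[r,r']}[\phi]_\gamma .
\end{equation}
To prove (ii), start from $[\phi]_a\le\Lambda\|\ell\|_a\le\Lambda[\ell]_{a+2}$ and apply~\eqref{eq:boot} twice with $r'=t$. The bound on the time derivative then follows from~\eqref{eq:adj}. To prove (iii), start from $[\phi]_a\le\Lambda\|\ell\|_0$ on $[0,\frac23]$. Apply~\eqref{eq:boot} with $r\le\frac13$ and $r'=\frac23$, and then with $r=0$ and $r'=\frac13$. None of these estimates is affected by Galerkin projections.
\end{proof}

By~\eqref{eq:b}, $|\ell.B(h,h')|\le C[\ell]_{a+2}\|h\|_0\|h'\|_0$. Together with Lemma~\ref{lem:J}, this justifies differentiation under the expectation along directions in $\cX$, and the derivatives extend to directions in $H$. For $0\le\tau\le t$, let $\psi=U(t-\tau,\cdot)$ and $\phi(r)=J_{r,\tau}^*D\psi(u(\tau))$. Then
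\begin{align}
DU(t,x)&=\E[\phi(0)],\label{eq:DU}\\
D^2U(t,x).(h,h')&=\E\Bigl[D^2\psi(u(\tau)).\bigl(\eta^h(\tau),\eta^{h'}(\tau)\bigr)+2\int_0^\tau\phi(r).B\bigl(\eta^h(r),\eta^{h'}(r)\bigr)\,dr\Bigr].\label{eq:D2U}
\end{align}
For $\tau=t$ this is the chain rule, and the Markov property gives the other values of $\tau$.

\begin{proof}[Proof of Theorem~\ref{theo:Kol}]
For $t\le3$, use~\eqref{eq:DU} and~\eqref{eq:D2U} with $\tau=t$, together with Lemma~\ref{lem:J}.

For large times we first extend~\eqref{eq:mix} to $\varphi$. Cutting $\varphi$ off at $\|x\|_0=R$ gives a function with bounded Lipschitz norm at most $CR^n$, which differs from $\varphi$ by at most $CR^{-1}(1+\|x\|_0)^{n+1}$. The choice $R=e^{c't}$ with small $c'>0$ shows that
\begin{equation}\label{eq:mixU}
|U(t,x)-\mu(\varphi)|\le e^{-ct}V(x).
\end{equation}

Let $t\ge1$ and $h\in H$. Perturb $\dot W$ in the adapted direction $2\eta^h\mathbf 1_{[1/2,1]}$. The corresponding derivative of $u(r)$ is $\vartheta(r)\eta^h(r)$, where $\vartheta(r)=\min((2r-1)_+,1)$. The corresponding It\^o integral is
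\[
I=2\sum_k\sigma_k^{-1}\int_{1/2}^1\eta^h_{-k}(r)\,d\beta_k(r).
\]
Since $s<a$, Lemma~\ref{lem:J}(i) gives $\E[I^2]\le V(x)\|h\|_0^2$. Integration by parts on Wiener space, applied to $\varphi(u(t))-\mu(\varphi)$, yields
\[
DU(t,x).h=\E\bigl[\bigl(U(t-1,u(1))-\mu(\varphi)\bigr)I\bigr].
\]
By~\eqref{eq:mixU}, $\|DU(t,x)\|_0\le e^{-ct}V(x)$. Now~\eqref{eq:DU} with $\tau=1$ and Lemma~\ref{lem:J}(iii) prove the first assertion for $t\ge2$.

Finally, apply the same integration by parts to $D\varphi(u(t)).\eta^{h'}(t)$ and condition on $\cF_1$. With $\phi$ defined as above for $\tau=1$, we get
\[
D^2U(t,x).(h,h')=\E\Bigl[(\phi(0).h')\,I+2\int_0^1(1-\vartheta(r))\,\phi(r).B\bigl(\eta^h(r),\eta^{h'}(r)\bigr)\,dr\Bigr].
\]
The first assertion and Lemma~\ref{lem:J}(ii) give $[\phi(r)]_{a+2}\le e^{-ct}\Lambda$. The second assertion follows.
\end{proof}

\begin{rem}\label{rem:unif}
For $t\ge2$, the proof of the first assertion used only polynomial bounds on $|\varphi(x)|$ and $\|D\varphi(x)\|_0$ in terms of $\|x\|_0$. Suppose that a family of functions satisfies such bounds uniformly, and also $\|D\varphi(x)\|_1\le V(x)$. Then $\|DU(t,x)\|_1\le e^{-ct}V(x)$ for all $t\ge0$, uniformly over the family. For $t\le2$ this follows from Lemma~\ref{lem:J}(i) with $\alpha=\beta=1$.
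\end{rem}

\begin{proof}[Proof of Proposition~\ref{prop:D2}]
We use~\eqref{eq:D2U} with $\tau=\min(t,1)$. Let $\eta=\eta^{e_k}$, and let $\eta'=\eta^{e_{-k}}$ be its complex conjugate. Theorem~\ref{theo:Kol} and Lemma~\ref{lem:J}(ii) give
\begin{equation}\label{eq:phi}
[\phi(r)]_{a+2}+[\dot\phi(r)]_a\le e^{-ct}\Lambda .
\end{equation}

\textbf{The terminal term.}
If $t\le1$, then $\psi=\varphi\circ P_n$, and Lemma~\ref{lem:J}(ii) gives $\|P_n\eta(\tau)\|_0\le\Lambda|k|^{-a-2}$ by duality. If $t>1$, Lemma~\ref{lem:J}(iii) gives $\|\eta(\tau)\|_0\le\Lambda|k|^{-a-2}$. In both cases the first term in~\eqref{eq:D2U} is at most $e^{-ct}V(x)|k|^{-10}$.

\textbf{Subtraction of the heat flow.}
Let
\[
\tilde\eta(r)=\eta(r)-e^{-\nu|k|^2r}e_k=\int_0^re^{-\nu|k|^2r'}J_{r',r}L_{r'}e_k\,dr'.
\]
By~\eqref{eq:L}, $\|L_{r'}e_k\|_{-1}\le\Lambda$ and $\|L_{r'}e_k\|_{-2}\le\Lambda|k|^{-1}$. By Lemma~\ref{lem:J}(i) and duality, $J_{r',r}$ has norm at most $\Lambda$ on $H^{-1}$, and at most $\Lambda(r-r')^{-1/2}$ from $H^{-2}$ to $H^{-1}$. Therefore
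\[
\|\tilde\eta(r)\|_{-1}\le\Lambda\min\bigl(|k|^{-2},|k|^{-3}r^{-1/2}\bigr).
\]
The Cauchy--Schwarz inequality now gives, uniformly in $y\in\Z^2$,
\begin{equation}\label{eq:pair}
\sum_{l+j=y}\frac{\bigl|\eta_l(r)\eta'_j(r)-e^{-2\nu|k|^2r}\mathbf 1_{l=k,\,j=-k}\bigr|}{|l|\,|j|}\le\Lambda\varrho_k(r).
\end{equation}

\textbf{The normal form.}
Define
\[
S_p=\sum_{l+j=p}w(l,j)\eta_l\eta'_j,\qquad G_p=\sum_{m+l+j=p}\Gamma(m,l,j)\,u_m\eta_l\eta'_j .
\]
Since $|w(l,j)|\le C|p|/(|l||j|)$, the first sum is a bounded bilinear form on $H^{-1}$, so it may be differentiated in time. The equations for $\eta$ and $\eta'$ give $\dot S_p=-2B_p(\eta,\eta')+G_p$. As $p\ne0$, we have $S_p(0)=0$, and hence
\[
2\int_0^\tau\phi.B(\eta,\eta')\,dr=-\sum_p\phi_p(\tau)S_p(\tau)+\int_0^\tau\sum_p\bigl(\dot\phi_pS_p+\phi_pG_p\bigr)\,dr .
\]
Because $a>3$, we have $\sum_m|m||u_m|\le\Lambda$. Thus~\eqref{eq:pair} and Lemma~\ref{lem:Gamma} yield
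\[
|S_p(r)|\le\Lambda|p|\varrho_k(r),\qquad\bigl|G_p(r)-e^{-2\nu|k|^2r}\Gamma(p,k,-k)u_p(r)\bigr|\le\Lambda|p|^2\varrho_k(r).
\]
We sum over $p$ with~\eqref{eq:phi}, and use $\int_0^1\varrho_k\le C|k|^{-5}$. Up to an error $e^{-ct}\Lambda(|k|^{-5}+\varrho_k(\tau))$, the integral term in~\eqref{eq:D2U} is then
\[
\int_0^\tau e^{-2\nu|k|^2r}\sum_p\Gamma(p,k,-k)\,u_p(r)\phi_p(r)\,dr .
\]

\textbf{The leading term.}
Lemma~\ref{lem:Gamma} gives $|\Gamma(p,k,-k)|\le C|p|^2|k|^{-2}$. By~\eqref{eq:phi} and Lemma~\ref{lem:mom}(iii),
\[
\E\bigl|u_p(r)\phi_p(r)-x_p\phi_p(0)\bigr|\le e^{-ct}V(x)|p|^{-2a-1}r^{1/2}.
\]
Replacing $u_p(r)\phi_p(r)$ by $x_p\phi_p(0)$ therefore costs $e^{-ct}V(x)|k|^{-5}$ in expectation. Extending the integral to $(0,\infty)$ then costs $e^{-ct}V(x)\varrho_k(\tau)$. The result follows from~\eqref{eq:DU} and $\Gamma(p,k,-k)=g(k,p)+g(-k,p)$.
\end{proof}

\section{Weak error estimates and the eddy viscosity}\label{sec:weak}

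We can now state the main result. Recall that $\nu_N$ is defined by~\eqref{eq:nuN}.

\begin{theo}\label{theo:main}
Let $\varphi$ be an observable and let $\epsilon>0$.
\begin{enumerate}[(i)]
\item Let $u_0\in H$ be smooth. Let $u$ and $u^{N,\kappa}$ start from $u_0$ and $P_Nu_0$. Then, for all $N\ge N_0$,
\begin{align*}
\sup_{T\ge0}\bigl|\E[\varphi(u^{N,0}(T))]-\E[\varphi(u(T))]\bigr|&\le CN^{-2s-2},\\
\sup_{T\ge0}\bigl|\E[\varphi(u^{N,\nu_N}(T))]-\E[\varphi(u(T))]\bigr|&\le C_\epsilon N^{-2s-3+\epsilon}.
\end{align*}
The same bounds hold for $|\mu_{N,0}(\varphi)-\mu(\varphi)|$ and $|\mu_{N,\nu_N}(\varphi)-\mu(\varphi)|$, respectively.
\item The derivative $\cR(\varphi)=\frac{d}{d\nu}\mu^\nu(\varphi)$ exists. For every sequence $\kappa_N=O(N^{-2s-2})$,
\[
\mu_{N,\kappa_N}(\varphi)-\mu(\varphi)=(\kappa_N-\nu_N)\,\cR(\varphi)+o(N^{-2s-2}).
\]
\item There is an observable $\varphi$, polynomial of degree at most three, with $\cR(\varphi)\ne0$.
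\end{enumerate}
\end{theo}

\begin{rem}
By (ii) and (iii), the rate $2s+2$ of the standard scheme is optimal. A sequence $\kappa_N$ as in (ii) gives a stationary error $o(N^{-2s-2})$ for all observables if and only if $\kappa_N/\nu_N\to1$. For comparison, the discarded modes carry an energy of order $\sum_{|k|>N}\cE_k\asymp N^{-2s}$. The strong rate in $H$ is thus at most $s$, and the weak rate is more than twice as large.
\end{rem}

Set
\[
\cG(t,x)=DU(t,x).\Delta x=-\sum_p|p|^2x_p\,\partial_pU(t,x).
\]
Theorem~\ref{theo:Kol} gives $|\cG(t,x)|\le e^{-ct}V(x)$. We deduce Theorem~\ref{theo:main} from the following expansion.

\begin{propo}\label{prop:exp}
Let $v$ solve~\eqref{eq:Gal}, either from $P_Nu_0$ with $u_0$ smooth, or with initial law $\mu_{N,\kappa}$. Let $\lambda=N^{-1}+|\kappa|$. Then, for all $T\ge0$,
\[
\Bigl|\E[\varphi(v(T))]-\E[U(T,v(0))]-(\kappa-\nu_N)\int_0^T\E[\cG(T-t,v(t))]\,dt\Bigr|\le C\lambda N^{-2a}\log N .
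\]
\end{propo}

\begin{proof}
By Section~\ref{sec:mom}, $\E[V(v(t))]\le C$ for every weight, uniformly in $t$. We first claim that
\begin{equation}\label{eq:split}
\E[\varphi(v(T))]-\E[U(T,v(0))]=\int_0^T\E\bigl[(\kappa\cG-\cA-\cB)(T-t,v(t))\bigr]\,dt,
\end{equation}
where, for $x\in H_N$,
\[
\cA(t,x)=\frac12\sum_{|k|>N}\sigma_k^2\,D^2U(t,x).(e_k,e_{-k}),\qquad\cB(t,x)=\sum_{|l|>N}B_l(x,x)\,\partial_lU(t,x).
\]
Let $M\ge2N$, and let $U_M$ be defined like $U$, with $u^{M,0}$ in place of $u$. It solves the Kolmogorov equation on $H_M$. It\^o's formula for $U_M(T-t,v(t))$ gives~\eqref{eq:split} with $U_M$ in place of $U$, and with $|k|\le M$ in $\cA$. For fixed $T$, Lemma~\ref{lem:J} and~\eqref{eq:DU}--\eqref{eq:D2U} bound the first two derivatives of $U_M$ by a weight independent of $M$. The Galerkin approximations of $u$, of $J_{r,t}h$ and of $J_{r,t}^*\ell$ converge in $H$ in probability. Hence $U_M$, $\partial_pU_M$ and $D^2U_M.(e_k,e_{-k})$ converge pointwise to their counterparts for $U$. The sums in $\cG$ and $\cB$ are finite, and $\sum_k\sigma_k^2<\infty$. So~\eqref{eq:split} follows by dominated convergence.

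\smallskip
\textbf{Treatment of $\cA$.}
Multiply the estimate of Proposition~\ref{prop:D2} by $\sigma_k^2/2$ and sum over $|k|>N$. The leading term is
\[
\sum_px_p\,\partial_pU(t,x)\sum_{|k|>N}\cE_k\,g(k,p).
\]
After integration in time, the error is at most $C\sum_{|k|>N}|k|^{-2s-5}\le CN^{-2s-3}$. We now use~\eqref{eq:bulk} and the bound $|x_p\partial_pU(t,x)|\le e^{-ct}V(x)|p|^{-2a-2}$. This gives
\begin{equation}\label{eq:A}
\int_0^T\E\Bigl|\Bigl(\cA-\frac{\bar\nu_N}{s+1}\cG\Bigr)(T-t,v(t))\Bigr|\,dt\le CN^{-2s-3}.
\end{equation}

\smallskip
\textbf{Treatment of $\cB$.}
We prove in four steps that
\begin{equation}\label{eq:B}
\int_0^T\bigl|\E\bigl[(\cB+\bar\nu_N\cG)(T-t,v(t))\bigr]\bigr|\,dt\le C\lambda N^{-2a}\log N .
\end{equation}
Fix $t$, and write $T'=T-t$, $x=v(t)$ and $x^>=x-P_{N/8}x$. Then $\cB(T',x)=\cB_1+\cB_2$, where
\[
\cB_1=\sum_{|m|\le N/8}\ \sum_{k\in\Sigma_m}b(m,k)\,x_mx_k\,\partial_{k+m}U(T',x),\qquad\cB_2=\sum_{|l|>N}B_l(x^>,x^>)\,\partial_lU(T',x).
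\]
Recall that $\#\Sigma_m\le CN|m|$, and note that $\|B(x^>,x^>)\|_{-1}\le\|x^>\|_{L^4}^2$. Hence
\begin{equation}\label{eq:crude}
\sum_{|m|\le N/8}\ \sum_{k\in\Sigma_m}|b(m,k)x_mx_k|\le C[x]_a^2N^{2-a},\qquad|\cB_2|\le e^{-cT'}V(x)N^{-a}\|x^>\|_{L^4}^2 .
\end{equation}
The Hausdorff--Young inequality gives $\|x^>\|_{L^4}\le C[x]_aN^{3/2-a}$. It follows that $|\cB|+\bar\nu_N|\cG|\le V(x)N^{-2a}$. Put $\tau=N^{-2}(\log N)^2$. The times outside $[\tau,T-\tau]$ contribute at most $C\tau N^{-2a}$ to~\eqref{eq:B}, so we assume $t\in[\tau,T-\tau]$. Call a term \emph{negligible} if its expectation is $O(e^{-cT'}\lambda N^{-2a}\log N)$.

\smallskip
$\bullet$ \emph{Step 1: Gaussian approximation of the high modes.}
Let $Y(r)=v(t+r)$ for $r\in[-\tau,0]$. For $r\in[0,\tau]$, let $Y$ solve~\eqref{eq:NS} from $x$ with the noise $W(t+\cdot)-W(t)$. The variable $K=1+\sup_{|r|\le\tau}[Y(r)]_a$ has bounded moments of all orders. So does $\sup_{|r|\le\tau}V(Y(r))$, for every weight. Define
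\[
Z_j(r)=\sigma_j\int_{-\tau}^re^{-\nu|j|^2(r-r')}\,\mathbf 1_{\{|j|\le N\text{ or }r'>0\}}\,d\beta_j(t+r').
\]
This Gaussian family is independent of $\cF_{t-\tau}$, and $\E|Z_j(r)|^2\le\cE_j\le C|j|^{-2a}$. By~\eqref{eq:conv1}, $|B_j(Y,Y)|\le CK^2|j|^{1-a}$. Apply Duhamel's formula from time $-\tau$, treating $\kappa\Delta Y$ as part of the drift. Since $e^{-\nu N^2\tau/64}\le C/N$, we obtain
\begin{equation}\label{eq:YZ}
|Y_j(r)-Z_j(r)|\le CK^2\lambda|j|^{-a},\qquad|j|>N/8,\quad0\le r\le\tau .
\end{equation}
Gaussian moment bounds and the Hausdorff--Young inequality now give
\[
\E\bigl[\|x^>\|_{L^4}^4\bigr]^{1/4}\le C\bigl(N^{1-a}+\lambda N^{3/2-a}\bigr).
\]
By~\eqref{eq:crude} and $a>3$, the term $\cB_2$ is negligible.

\smallskip
$\bullet$ \emph{Step 2: expansion of $\partial_lU$ for $|l|>N$.}
Let $\Phi(r)=DU(T'-r,Y(r))$. By~\eqref{eq:DU}, $\Phi(r)=\E[\phi(r)\,|\,\cF_{t+r}]$, where $\phi$ solves~\eqref{eq:adj} along $Y$ with $\phi(\tau)=\Phi(\tau)$. Therefore
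\[
\partial_lU(T',x)=\E\Bigl[e^{-\nu|l|^2\tau}\Phi_l(\tau)+\int_0^\tau e^{-\nu|l|^2r}\sum_pb(p-l,l)\,Y_{p-l}(r)\Phi_p(r)\,dr\,\Big|\,\cF_t\Bigr].
\]
Inside the expectation, the first term and the part $|p|>N/8$ are bounded by $CKN^{-a-3}\sup_r[\Phi(r)]_{a+2}$. By~\eqref{eq:crude}, their contribution to $\cB_1$ is negligible.

In the remaining part, $l=k+m$ with $k\in\Sigma_m$, and $|m|,|p|\le N/8$. Both $k$ and $p-m-k$ then have length at least $7N/8$. The product $x_m\Phi_p(r)Y_k(0)Y_{p-m-k}(r)$ has the coefficient
\[
d_{m,p,k}(r)=e^{-\nu|k+m|^2r}\,b(m,k)\,b(p-m-k,k+m),\qquad|d_{m,p,k}(r)|\le CN|p|e^{-\nu N^2r}.
\]
Replace the two factors $Y$ by $Z$. By~\eqref{eq:YZ}, after summation over $k$ and integration in $r$, this changes the expectation by at most
\[
Ce^{-cT'}\lambda N^{-2a}\sum_m|m|^{1-a}\sum_p|p|^{-a-1}.
\]
Up to negligible terms, $\E[\cB_1]$ therefore equals
\begin{equation}\label{eq:X}
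\int_0^\tau\sum_{|m|,|p|\le N/8}\E\bigl[x_m\Phi_p(r)X_{m,p}(r)\bigr]\,dr,\qquad X_{m,p}(r)=\sum_{k\in\Sigma_m}d_{m,p,k}(r)\,Z_k(0)Z_{p-m-k}(r).
\end{equation}

\smallskip
$\bullet$ \emph{Step 3: the fluctuations of $X_{m,p}$.}
Let $X^\circ_{m,p}=X_{m,p}-\E[X_{m,p}]$. By Wick's formula, the terms of indices $k$ and $k'$ are uncorrelated unless $k'\in\{k,p-m-k\}$. Thus
\begin{equation}\label{eq:Wick}
\|X^\circ_{m,p}(r)\|_{L^2(\Omega)}\le CN^{3/2-2a}|m|^{1/2}|p|\,e^{-\nu N^2r}.
\end{equation}
Let $y=Y(-\tau)$ and $\tilde\Phi(r)=DU(T'-r,y)$. Both are $\cF_{t-\tau}$-measurable, so $\E[y_m\tilde\Phi_pX^\circ_{m,p}]=0$. Against $X^\circ_{m,p}$, we may therefore replace $x_m\Phi_p$ by
\[
(x_m-y_m)\Phi_p+y_m(\Phi_p-\tilde\Phi_p).
\]
Interpolation between (ii) and (iii) of Lemma~\ref{lem:mom} gives $\|x_m-y_m\|_{L^4(\Omega)}\le C|m|^{1/2-a}\tau^{1/4}$. Together with~\eqref{eq:Wick}, this makes the first term summable over $m$ and $p$, with a factor $\tau^{1/4}$.

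For the second term, split the sum at $|p|=R=\tau^{-1/8}$. For $|p|>R$, the first bound of Theorem~\ref{theo:Kol} gives the factor $\sum_{|p|>R}|p|^{-a-1}\le CR^{-2}=C\tau^{1/4}$. For $|p|\le R$, the second bound and Lemma~\ref{lem:mom}(iii) give
\[
\E\bigl[\|\Phi(r)-\tilde\Phi(r)\|_0^4\bigr]^{1/4}\le Ce^{-cT'}\tau^{1/2}.
\]
The Cauchy--Schwarz inequality in $p$ and on $\Omega$ then gives the factor $\tau^{1/2}(\sum_{|p|\le R}|p|^2)^{1/2}\le C\tau^{1/4}$. After integration in $r$, the contribution of $X^\circ$ to~\eqref{eq:X} is at most
\[
Ce^{-cT'}\tau^{1/4}N^{-1/2-2a}=Ce^{-cT'}N^{-2a-1}(\log N)^{1/2}.
\]
This is negligible.

\smallskip
$\bullet$ \emph{Step 4: the mean of $X_{m,p}$.}
The mean vanishes unless $m=p$, and
\[
\E[X_{p,p}(r)]=\sum_{k\in\Sigma_p}\cE_k\bigl(1-e^{-2\nu|k|^2\tau}\bigr)\,b(p,k)\,b(k+p,-k)\,e^{-\nu(|k|^2+|k+p|^2)r}.
\]
This is $O(N^{2-2a}|p|^2e^{-\nu N^2r})$. Its integral over $[0,\tau]$ is $\sum_{k\in\Sigma_p}\cE_kg(k,p)+O(|p|^2N^{-2a-1})$. Moreover, by Lemma~\ref{lem:J}(ii),
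\[
\bigl|\E[x_p(\Phi_p(r)-\Phi_p(0))]\bigr|=\bigl|\E[x_p(\phi_p(r)-\phi_p(0))]\bigr|\le Ce^{-cT'}|p|^{-2a}r .
\]
So, up to negligible terms, \eqref{eq:X} equals
\[
\sum_{|p|\le N/8}\E[x_p\,\partial_pU(T',x)]\sum_{k\in\Sigma_p}\cE_k\,g(k,p).
\]
By~\eqref{eq:shell}, we may replace the inner sum by $\bar\nu_N|p|^2$. Adding the terms $|p|>N/8$ then costs $Ce^{-cT'}\bar\nu_NN^{2-2a}$. We arrive at $-\bar\nu_N\E[\cG(T',x)]$, which proves~\eqref{eq:B}.

\smallskip
\textbf{Conclusion.}
Insert~\eqref{eq:A} and~\eqref{eq:B} into~\eqref{eq:split}, and use $\frac{\bar\nu_N}{s+1}-\bar\nu_N=\nu_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We may assume $\epsilon<1$. Choose $a$ such that $2a>2s+2-\epsilon$. Apply Proposition~\ref{prop:exp} to the stationary solution, and let $T\to\infty$ using~\eqref{eq:mixU}. This gives
\begin{equation}\label{eq:stat}
\mu_{N,\kappa}(\varphi)-\mu(\varphi)=(\kappa-\nu_N)\,\mu_{N,\kappa}(\bar\cG)+O\bigl(\lambda N^{-2s-2+\epsilon}\bigr),\qquad\bar\cG=\int_0^\infty\cG(t,\cdot)\,dt .
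\end{equation}

\textbf{Proof of (i).}
By Theorem~\ref{theo:Kol}, $|U(T,P_Nu_0)-U(T,u_0)|\le C\|u_0-P_Nu_0\|_0$, which decays faster than any power of $N$. The integral in Proposition~\ref{prop:exp} is bounded uniformly in $T$, $N$ and $\kappa$, and so is $\mu_{N,\kappa}(\bar\cG)$. It remains to take $\kappa=0$ and $\kappa=\nu_N$ in that proposition and in~\eqref{eq:stat}.

\textbf{Proof of (ii).}
The closed balls of $\cX$ are compact in $H$. By Theorem~\ref{theo:Kol}, $\bar\cG$ is continuous on them for the topology of $H$, and $|\bar\cG|$ is a weight. Suppose that a sequence of probability measures integrates each weight boundedly and converges on all observables. Then it is tight and converges weakly in $H$. By uniform integrability, the integrals of $\bar\cG$ converge as well. We use this fact three times.

First, \eqref{eq:muV} and~\eqref{eq:stat} show that $\mu_{N,\kappa_N}\to\mu$ in this sense. The expansion in (ii) follows, with $\mu(\bar\cG)$ in place of $\cR(\varphi)$. Second, for fixed $\kappa$, part (i) at viscosity $\nu+\kappa$ shows that $\mu_{N,\kappa}\to\mu^{\nu+\kappa}$. Letting $N\to\infty$ in~\eqref{eq:stat} gives
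\[
\mu^{\nu+\kappa}(\varphi)-\mu(\varphi)=\kappa\,\mu^{\nu+\kappa}(\bar\cG).
\]
Third, the bound~\eqref{eq:muV} passes to the measures $\mu^{\nu+\kappa}$, so this identity shows that $\mu^{\nu+\kappa}\to\mu$ as $\kappa\to0$. Dividing by $\kappa$, we find that $\cR(\varphi)$ exists and equals $\mu(\bar\cG)$.

\textbf{Proof of (iii).}
Fix $k$. The generator of~\eqref{eq:NS} maps the observable $|x_k|^2$ to
\[
\varphi_\infty(x)=-2\nu|k|^2|x_k|^2+2\operatorname{Re}\bigl(x_{-k}(B_k(x,x)+f_k)\bigr)+\sigma_k^2 .
\]
Let $\varphi_n=\varphi_\infty\circ P_n$, and set $U_n(t,x)=\E[\varphi_n(u^x(t))]$ for $n\le\infty$. By~\eqref{eq:b}, this family satisfies the assumptions of Remark~\ref{rem:unif}. Also, $\|D\varphi_n(x)-D\varphi_\infty(x)\|_1\to0$ for $x\in H^1$. Since $|\ell.\Delta x|\le\|\ell\|_1\|x\|_1$, dominated convergence gives
\[
\lim_{n\to\infty}\cR(\varphi_n)=\int_0^\infty\!\!\int DU_\infty(t,x).\Delta x\;\mu(dx)\,dt .
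\]
It\^o's formula yields $\int_0^TU_\infty(t,x)\,dt=\E|u^x_k(T)|^2-|x_k|^2$. Differentiate in $x$ and let $T\to\infty$, using Theorem~\ref{theo:Kol} for the observable $|x_k|^2$. The limit above is then $2|k|^2\int|x_k|^2\,\mu(dx)$. This is positive, because $\sigma_k>0$ prevents the mode $k$ of a stationary solution from vanishing identically. Hence $\cR(\varphi_n)>0$ for large $n$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:mom}}\label{app:mom}

Let $\nu'\in[\nu/2,3\nu/2]$ be the viscosity in the equation for $v$.

(i) The identity $\langle B(v,v),\Delta v\rangle=0$ is not affected by $P_N$. It\^o's formula gives
\[
d\|v\|_1^2\le\bigl(C-\tfrac{3\nu}{4}\|v\|_2^2\bigr)\,dt+dM,\qquad d\langle M\rangle\le C_1\|v\|_2^2\,dt,
\]
for a local martingale $M$. Here we used $\sum_k|k|^2\sigma_k^2<\infty$. For small $\delta$, the drift of $e^{\delta\|v\|_1^2}$ is therefore at most $C-e^{\delta\|v\|_1^2}$, which bounds the first term in (i). Moreover,
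\[
\|v(t)\|_1^2+\frac\nu2\int_0^t\|v(r)\|_2^2\,dr\le\|x\|_1^2+Ct+\sup_{r\ge0}\Bigl(M_r-\frac{\nu}{4C_1}\langle M\rangle_r\Bigr).
\]
By the exponential martingale inequality, the supremum exceeds $R$ with probability at most $e^{-\nu R/(2C_1)}$. This bounds the second term.

(ii) Let $z_k(t)=\sigma_k\int_0^te^{-\nu'|k|^2(t-r)}\,d\beta_k(r)$. Cutting $[0,T_0]$ into intervals of length $|k|^{-2}$ gives
\[
\E\bigl[\sup_{t\le T_0}|z_k(t)|^q\bigr]\le C|k|^{2-(s+1)q}.
\]
Since $a<s+1$, summation over $k$ for large $q$ shows that $\zeta=\sup_{t\le T_0}[z(t)]_a$ has moments of all orders. For $\gamma\le a$ and $t_0\le t\le T_0$, Duhamel's formula yields
\[
[v(t)]_\gamma\le[e^{\nu'(t-t_0)\Delta}v(t_0)]_\gamma+2\zeta+C\Bigl(1+\sup_{[t_0,t]}[B(v,v)]_{\gamma-2}\Bigr).
\]
By~\eqref{eq:b} and the convolution inequalities, $[B(v,v)]_0\le2\|v\|_1^2$, and $[B(v,v)]_{\gamma-3/2}\le C[v]_\gamma^2$ for $\gamma\ge2$. Start at $\gamma=2$, and increase $\gamma$ in steps of at most $\frac12$. With $t_0=0$, this bounds $\sup_{t\le T_0}[v(t)]_a$ by a polynomial in $[x]_a$, $\zeta$ and $\sup_{t\le T_0}\|v(t)\|_1$. If instead $t_0$ is increased within $[0,1)$ at each step, the heat semigroup supplies the missing regularity. This gives a bound on $[v(1)]_a$ that does not involve $[x]_a$. Both assertions now follow from (i).

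(iii) Let $K=1+\sup_{t\le T_0}[v(t)]_a$. The drift of $v_p$ is at most $CK^2|p|^{2-a}$, and $\sigma_p\le C|p|^{1-a}$. This proves the claim when $|p|^2|t-r|\le1$. Otherwise use $|v_p|\le K|p|^{-a}$. \qed

\section{Proof of Lemma~\ref{lem:sums}}\label{app:sums}

Let $\theta$ be the angle from $p$ to $k$. Put $\rho=|p|/|k|$ and $d=2\rho\cos\theta+\rho^2$, so that $|k+p|^2=(1+d)|k|^2$. For $\rho\le\frac12$, the definition of $g$ gives
\begin{equation}\label{eq:g}
g(k,p)=\frac{\sin^2\theta}{\nu}\,\frac{(1-\rho^2)\,d}{(1+d)(2+d)}=\frac{\sin^2\theta}{\nu}\Bigl(\rho\cos\theta+\frac{\rho^2}{2}(1-6\cos^2\theta)\Bigr)+O(\rho^3).
\end{equation}
Since $|g(k,p)|\le C\rho$ by~\eqref{eq:b}, the last expression is valid for all $\rho$.

In the sum over $|k|>N$, the term of order $\rho$ is odd in $k$ and cancels. The remainder contributes $O(|p|^3N^{-2s-3})$. Up to $O(|p|^2N^{-2s-3})$, the sum of the terms of order $\rho^2$ equals the integral
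\[
\frac{\sigma^2|p|^2}{4\nu^2}\int_N^\infty r^{-2s-3}\,dr\int_0^{2\pi}\sin^2\theta\,(1-6\cos^2\theta)\,d\theta=-\frac{\sigma^2|p|^2}{4\nu^2}\,\frac{N^{-2s-2}}{2s+2}\,\frac\pi2 .
\]
This proves~\eqref{eq:bulk}.

Now let $|p|\le N/8$. Define $\chi(k)=\sin^2\theta\cos\theta$ for $k\in\R^2\setminus\{0\}$, and $\chi(0)=0$. For $k\in\Sigma_p$ we have $N-|p|<|k|\le N$, so~\eqref{eq:g} gives
\begin{equation}\label{eq:shell2}
\sum_{k\in\Sigma_p}\cE_k\,g(k,p)=\frac{\sigma^2|p|}{2\nu^2}N^{-2s-3}\sum_{k\in\Sigma_p}\chi(k)+O\bigl(|p|^3N^{-2s-3}\bigr).
\end{equation}
The set $\Sigma_p$ is too thin for a direct comparison with an integral, so we first pass to a sum over $D=\{k\in\Z^2:|k|\le N\}$. The map $k\mapsto-k-p$ is a bijection from $\Sigma_p=D\setminus(D-p)$ onto $(D-p)\setminus D$. On $\Sigma_p$ we have $\chi(-k-p)=-\chi(k)+O(|p|/N)$. Hence
\[
2\sum_{k\in\Sigma_p}\chi(k)=\sum_{k\in D}\bigl(\chi(k)-\chi(k-p)\bigr)+O(|p|^2).
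\]
For $|k|>2|p|$, the summand equals the integral of $p\cdot\nabla\chi$ over the unit square centered at $k$, up to $O(|p|^2/|k|^2)$. The region $|k|\le2|p|$ contributes $O(|p|^2)$ to both the sum and the integral. The squares meeting the circle of radius $N$ contribute $O(|p|)$. By the divergence theorem,
\[
2\sum_{k\in\Sigma_p}\chi(k)=N|p|\int_0^{2\pi}\sin^2\theta\cos^2\theta\,d\theta+O(|p|^2\log N)=\frac\pi4N|p|+O(|p|^2\log N).
\]
Inserting this into~\eqref{eq:shell2} proves~\eqref{eq:shell}. \qed

\end{document}
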